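\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\en}{\mathcal F}
\newcommand{\nl}{\mathcal J}
\newcommand{\adm}{\mathcal A}
\newcommand{\Hd}{\mathcal H^{d-1}}
\allowdisplaybreaks

\title[The critical mass of the ball]{The critical mass of the ball for attractive-repulsive energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the interaction energy with kernel $|x|^{-\alpha}+|x|^\beta$ among sets, or densities bounded by one, of given mass in $\R^d$. For all $0<\alpha<d-1$ and $\beta>0$ we find the sharp mass threshold for the local minimality of the ball in $L^1$. For a large range of exponents we prove that it is also the sharp threshold for global minimality, and we give it in closed form. The range includes Coulomb repulsion with every $\beta>0$, and every $\alpha$ with $\beta$ large. Exact values were previously available only for $2\leq\beta\leq4$, where the energy is convex. For $\alpha\geq d-2$ and $\beta<2$ we also show that every minimizing set is a ball.
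\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $d\geq2$, $\alpha\in(0,d)$ and $\beta>0$. Burchard, Choksi and Topaloglu \cite{BuChTo} proposed, as a model of swarming, the problem
\begin{equation}\label{eq:min}
\min\bigl\{\en(E): E\subset\R^d,\ |E|=m\bigr\},\qquad \en\defeq\nl_{-\alpha}+\nl_\beta,
\end{equation}
where a set is identified with its characteristic function and
\[
\nl_\sigma(f)\defeq\int_{\R^d}\int_{\R^d}|x-y|^\sigma f(x)f(y)\dd x\dd y .
\]
Its relaxation is
\begin{equation}\label{eq:relaxed}
\min\Bigl\{\en(\rho): 0\leq\rho\leq1,\ \int_{\R^d}\rho=m\Bigr\}.
\end{equation}
Problem \eqref{eq:relaxed} always has a solution \cite{ChFeTo}, and the solutions of \eqref{eq:min} are exactly the characteristic functions that solve \eqref{eq:relaxed}, see \cite{BuChTo}. We write $B[m]$ for the centered ball of volume $m$, $B$ for the unit ball, and $\omega_d=|B|$.

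Frank and Lieb \cite{FrLi} proved that balls are the only minimizers when $\alpha<d-1$ and $m$ is large, and that they are never minimizers when $\alpha\geq d-1$. Their bound on the mass is not expected to be sharp. The sharp results obtained so far rely on the convexity of $\en$ among centered densities, which holds for $2\leq\beta\leq4$ by a theorem of Lopes \cite{Lop}. The critical mass is computed in \cite{BuChTo} for $\alpha=d-2$, $\beta=2$, and in \cite{Lop} for $d=3$, $\alpha=1$, $\beta=3,4$. Very recently Luo and Wei \cite{LuWe} computed it for $\alpha>d-2$, $\beta=2$, and showed that \eqref{eq:min} has no solution below it. For extensions of the convexity method in the problem without density constraint, see \cite{Shu}.

For general exponents, Bonacini, Cristoferi and Topaloglu \cite{BoCrTo} found the mass $m_*$ above which the second variation at the ball is nonnegative. For $m>m_*$ they proved a quadratic lower bound on the energy excess of sets whose boundary is uniformly close to a sphere. They also showed that local minimality in $L^1$ can fail for some $m>m_*$.

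\medskip

Our aim is to remove the closeness assumption and to find the exact range of masses in which this can be done. For $\sigma>-(d-1)$ let
\[
V_\sigma(x)=V_\sigma(|x|)\defeq\int_B|x-y|^\sigma\dd y,
\]
which is of class $C^1$. For $\alpha<d-1$ we define
\begin{equation}\label{eq:gammac}
\gamma_c\defeq\sup_{r\geq0,\ r\neq1}\frac{V_{-\alpha}(r)-V_{-\alpha}(1)}{V_\beta(1)-V_\beta(r)},
\qquad m_c\defeq\omega_d\,\gamma_c^{\frac d{\alpha+\beta}} .
\end{equation}
Thus $m_c$ is the least mass at which the ball satisfies the Euler--Lagrange condition of \eqref{eq:relaxed}. The quotient extends continuously to $r=1$ and vanishes at infinity, so $\gamma_c$ is finite. Its values at $r=0$ and $r=1$ are
\[
\gamma_0\defeq\frac{V_{-\alpha}(0)-V_{-\alpha}(1)}{V_\beta(1)-V_\beta(0)},
\qquad
\gamma_1\defeq-\frac{V_{-\alpha}'(1)}{V_\beta'(1)} .
\]
These are explicit, because polar coordinates centered at $x$ give
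\begin{equation}\label{eq:values}
V_\sigma(0)=\frac{d\omega_d}{d+\sigma},\qquad
\frac{V_\sigma(1)}{V_\sigma(0)}=\frac{\Gamma(\frac d2)\Gamma(d+\sigma)}{\Gamma(\frac{d+\sigma}2)\Gamma(d+\frac\sigma2)},\qquad
\frac{V_\sigma'(1)}{V_\sigma(1)}=\frac{\sigma(d+\sigma)}{2(d-1+\sigma)} .
\end{equation}
The asymmetry of a density of mass $m$ is $\Delta(\rho)\defeq\min_{z}\|\rho-\chi_{z+B[m]}\|_{L^1}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,d-1)$ and $\beta>0$. If $m<m_c$, then $B[m]$ is not an $L^1$-local minimizer of \eqref{eq:min}. If $m>m_c$, there are $C,\delta>0$ such that
\begin{equation}\label{eq:local}
\en(\rho)-\en(B[m])\geq C\Delta(\rho)^2
\end{equation}
for every $\rho$ admissible in \eqref{eq:relaxed} with $\Delta(\rho)\leq\delta$.

Assume in addition one of the following conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha\leq d-2$ and $\beta\geq2$; or, more generally, $\alpha\leq d-2$, $\beta\geq1$ and
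\[
(2-\beta)(d-2+\beta)\leq2(d-2-\alpha);
\]
\item $\alpha\geq d-2$ and $\beta\leq4$;
\item $\alpha>d-2$ and $\beta\geq\beta_0$, for a suitable finite $\beta_0=\beta_0(d,\alpha)$.
\end{enumerate}
Then $\gamma_c=\max\{\gamma_0,\gamma_1\}$, and $B[m]$ is a global minimizer if and only if $m\geq m_c$. Moreover, for $m\geq m_c$ every $\rho$ admissible in \eqref{eq:relaxed} satisfies
\begin{equation}\label{eq:global}
\en(\rho)-\en(B[m])\geq c_{d,\beta}\,m^{\frac\beta d}\Bigl(1-\Bigl(\frac{m_c}m\Bigr)^{\frac{\alpha+\beta}d}\Bigr)\Delta(\rho)^2,
\end{equation}
where $c_{d,\beta}>0$ depends only on $d$ and $\beta$.
\end{theorem}

The statement for $m<m_c$ is \cite[Proposition~5.1]{BoCrTo}, and for $2\leq\beta\leq4$ the minimality at $m\geq m_c$ follows from \cite{Lop}. The new content is the sufficiency of the Euler--Lagrange condition outside the convex range. For subquadratic attraction we can also describe what happens below $m_c$.

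\begin{theorem}\label{thm:sets}
Let $\alpha\in(0,d)$ with $\alpha\geq d-2$, and let $\beta\in(0,2)$. Then every solution of \eqref{eq:min} is a ball. A solution exists if and only if $\alpha<d-1$ and $m\geq m_c$, and in this range $m_c=m_*$.
\end{theorem}

This extends the results of \cite{BuChTo,LuWe} from $\beta=2$ to all $\beta<2$. For these exponents it settles the two questions on minimizing sets raised in the remarks after the main theorem of \cite{FrLi}.

\begin{remark}
Conditions (i) and (ii) together cover Coulomb repulsion, $\alpha=d-2$, for all $d\geq3$ and $\beta>0$. For $d=3$, $\alpha=1$ we obtain
\[
\gamma_c=\frac{(\beta+2)(\beta+4)}{3\beta\,2^{\beta+1}}\quad\text{if }\beta\leq2,
\qquad
\gamma_c=\frac{(\beta+3)(\beta+4)}{6\,(2^{\beta+2}-\beta-4)}\quad\text{if }\beta\geq2 .
\]
The values $\frac12$ at $\beta=2$ and $\frac16$ at $\beta=4$ agree with \cite{BuChTo} and \cite{Lop}.
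\end{remark}

\begin{remark}
We expect $m_c$ to be the global threshold for all exponents, but we have not proved this. Two regions remain: $\alpha>d-2$ with $4<\beta<\beta_0$, and the part of $\{\alpha<d-2,\ \beta<2\}$ not covered by (i). There we obtain only the local statement.
\end{remark}

The local result follows from a blow-up argument, which combines the second variation of \cite{BoCrTo} with a quantitative rearrangement inequality of \cite{FrLi}. The global results need three different arguments. For $\beta<2$ in (ii) we compare the potential of a minimizer with that of the ball, in the tradition of Talenti \cite{Tal} and of the nonlocal version of Ferone and Volzone \cite{FeVo}. For (i) we slice by hyperplanes and use the displacement convexity of one-dimensional energies \cite{McC}; decompositions into one-dimensional kernels are used for related problems in \cite{CaSh}. The key step is to turn the constraint $\rho\leq1$ into a differential inequality, by means of Dupin's formula from the theory of floating bodies (see \cite{Rya}). For (iii) we test the repulsive energy with superpositions of distance functions from convex bodies, a variant of the web functions used to estimate capacities \cite{PoSz,CrFrGa}.

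From now on we rescale to mass $\omega_d$. Problem \eqref{eq:relaxed} becomes the minimization of
\[
\en_\gamma\defeq\nl_{-\alpha}+\gamma\nl_\beta\quad\text{on}\quad\adm\defeq\Bigl\{0\leq\rho\leq1,\ \int\rho=\omega_d\Bigr\},
\qquad\gamma=\Bigl(\frac m{\omega_d}\Bigr)^{\frac{\alpha+\beta}d}.
\]

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:local} treats the potential of the ball and local minimality. Sections~\ref{sec:sub}, \ref{sec:slices} and \ref{sec:web} contain the three global arguments. The two theorems are deduced at the end of Section~\ref{sec:web}.

\section{Local minimality of the ball in \texorpdfstring{$L^1$}{L1}}\label{sec:local}

In this section $\alpha<d-1$. We compare $\gamma_c$ with the stability threshold and then prove \eqref{eq:local}. Let $\psi_\gamma\defeq V_{-\alpha}+\gamma V_\beta$. By \eqref{eq:gammac}, $\gamma\geq\gamma_c$ is equivalent to
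\begin{equation}\label{eq:EL}
\psi_\gamma\leq\psi_\gamma(1)\ \text{ in }B,\qquad\psi_\gamma\geq\psi_\gamma(1)\ \text{ outside }B .
\end{equation}
If $\rho\in\adm$ has finite energy, then $f=\rho-\chi_B$ has zero integral, is nonpositive in $B$ and is nonnegative outside. Hence, for $\gamma\geq\gamma_c$,
\begin{equation}\label{eq:expansion}
\en_\gamma(\rho)-\en_\gamma(B)=2\int|\psi_\gamma-\psi_\gamma(1)|\,|f|+\nl_{-\alpha}(f)+\gamma\nl_\beta(f).
\end{equation}
Here $\nl_{-\alpha}(f)\geq0$, since $|x|^{-\alpha}$ has positive Fourier transform.

\subsection{The potential of the ball}
We recall from \cite[Theorem~2.7 and proof of Lemma~4.2]{BoCrTo} that
\begin{equation}\label{eq:Q}
Q_\gamma(u)\defeq\psi_\gamma'(1)\int_{\partial B}u^2+\int_{\partial B}\int_{\partial B}\bigl(|x-y|^{-\alpha}+\gamma|x-y|^\beta\bigr)u(x)u(y)\geq0
\end{equation}
for all $u\in L^2(\partial B)$ with zero mean if and only if $\gamma\geq\gamma_*$. The threshold $\gamma_*$ corresponds to $m_*$. Differentiating $\nl_\sigma$ under dilations gives
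\begin{equation}\label{eq:dilation}
2d\omega_dV_\sigma(1)=(2d+\sigma)\nl_\sigma(B).
\end{equation}
With \eqref{eq:values} and \eqref{eq:dilation}, the formula of \cite{BoCrTo} reads $\gamma_*=\gamma_1$ if $\beta<\frac{6d+2+\alpha(d-1)}{d-1-\alpha}$, and otherwise
\begin{equation}\label{eq:gammastar}
\gamma_*=\frac{(d-\alpha)(2d+2+\beta)}{(d+\beta)(2d+2-\alpha)}\cdot\frac{\alpha\nl_{-\alpha}(B)}{\beta\nl_\beta(B)} .
\end{equation}

\begin{lemma}\label{lem:stable}
One has $\gamma_c\geq\gamma_*$.
\end{lemma}

\begin{proof}
Clearly $\gamma_c\geq\gamma_1$. Integrating \eqref{eq:EL} over $B$ and using \eqref{eq:dilation}, we find $\gamma_c\beta\nl_\beta(B)\geq\alpha\nl_{-\alpha}(B)$. The first factor in \eqref{eq:gammastar} is smaller than one, so the claim holds in both cases.
\end{proof}

\begin{lemma}\label{lem:shape}
If $\alpha\geq d-2$, then $\gamma_c=\max\{\gamma_0,\gamma_1\}$. If also $\beta\leq2$, then $\gamma_c=\gamma_1$ and $\psi_\gamma$ is nondecreasing for every $\gamma\geq\gamma_c$.
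\end{lemma}

\begin{proof}
By the divergence theorem $V_\sigma'(r)=-\int_{\partial B}|re_1-y|^\sigma y_1\dd\Hd$. This gives $V_\sigma'(r)=r^\sigma V_\sigma'(1/r)$ and, for $r<1$, the classical expansion
\begin{equation}\label{eq:hyper}
V_\sigma'(r)=\sigma\omega_d\,r\,F_\sigma(r^2),\qquad F_\sigma(t)\defeq{}_2F_1\bigl(1-\tfrac\sigma2,1-\tfrac{d+\sigma}2;1+\tfrac d2;t\bigr)>0 .
\end{equation}
Put $F=F_{-\alpha}$. Its Taylor coefficients are nonnegative because $\alpha\geq d-2$, so $F$ and $tF'/F$ are nondecreasing.

Let $\gamma\geq\gamma_1$, that is, $\psi_\gamma'(1)\geq0$. For $r>1$ the function $r^{d-1}V_{-\alpha}'=-\alpha\omega_dr^{d-2-\alpha}F(r^{-2})$ is nondecreasing. So is $r^{d-1}V_\beta'$, since $V_\beta$ is subharmonic. Hence $\psi_\gamma'\geq0$ on $[1,\infty)$.

For $r<1$ we use the hypergeometric equation
\[
t(1-t)F_\sigma''+\bigl(1+\tfrac d2+(\sigma+\tfrac d2-3)t\bigr)F_\sigma'=\tfrac14(\sigma-2)(\sigma+d-2)F_\sigma .
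\]
It shows that $Z\defeq t^{1+d/2}(1-t)^{2-d-\beta}(F_\beta'F-F_\beta F')$ satisfies $Z(0)=0$ and
\[
Z'=(\alpha+\beta)\,t^{d/2}(1-t)^{1-d-\beta}FF_\beta\Bigl(\frac{\beta-\alpha+d-4}4-\frac{tF'}F\Bigr).
\]
The last factor is nonincreasing, and it is nonpositive if $\beta\leq2$. Therefore $F_\beta/F$ is first nondecreasing and then nonincreasing, and only the second phase occurs if $\beta\leq2$. Now $\psi_\gamma'$ has the sign of $\gamma\beta F_\beta/F-\alpha$, which is nonnegative at $r=1$. Thus $\psi_\gamma$ is nonincreasing on some interval $[0,r_0]$, $r_0\leq1$, and nondecreasing afterwards, with $r_0=0$ if $\beta\leq2$. In particular \eqref{eq:EL} reduces to $\psi_\gamma(0)\leq\psi_\gamma(1)$, and both claims follow.
\end{proof}

\subsection{The blow-up argument}
We use the quantitative rearrangement inequality of Frank and Lieb \cite[Section~2.1]{FrLi}, which they derive from a theorem of Christ: there is $c=c(d,\beta)>0$ such that
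\begin{equation}\label{eq:FL}
\nl_\beta(\rho)-\nl_\beta(B)\geq c\,\Delta(\rho)^2\qquad\text{for all }\rho\in\adm .
\end{equation}

\begin{proposition}\label{prop:local}
If $\gamma>\gamma_c$, there are $C,\delta>0$ such that $\en_\gamma(\rho)-\en_\gamma(B)\geq C\Delta(\rho)^2$ for all $\rho\in\adm$ with $\Delta(\rho)\leq\delta$.
\end{proposition}

\begin{proof}
Otherwise, after translations, there are $\rho_j=\chi_B+f_j\in\adm$ with
\begin{equation}\label{eq:contra}
0<\delta_j\defeq\|f_j\|_{L^1}=\Delta(\rho_j)\to0,\qquad\en_\gamma(\rho_j)-\en_\gamma(B)\leq o(\delta_j^2).
\end{equation}
Let $L_j\defeq\int|V_\beta-V_\beta(1)||f_j|$. Since $V_\beta$ grows like $|x|^\beta$, we have $|\nl_\beta(f_j)|\leq C\delta_j(\delta_j+L_j)$. Also $|\psi_\gamma-\psi_\gamma(1)|\geq(\gamma-\gamma_c)|V_\beta-V_\beta(1)|$. Hence \eqref{eq:expansion} and \eqref{eq:contra} give $L_j\leq C\delta_j^2$ for large $j$. With $\mu_j\defeq f_j/\delta_j$ and $\e_j\defeq\sqrt{\delta_j}$, it follows that
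\begin{equation}\label{eq:tight}
\int_{\{||x|-1|>\e_j\}}(1+|x|^\beta)|\mu_j|\leq C\e_j\to0 .
\end{equation}
For $\theta\in\partial B$ let $u_j(\theta)\defeq\int_{1-\e_j}^{1+\e_j}\mu_j(r\theta)\dd r$. We have $|f_j|\leq1$, and $f_j$ has opposite signs on the two sides of $\partial B$. Therefore
\begin{equation}\label{eq:ray}
2\int_{1-\e_j}^{1+\e_j}|r-1|\,|f_j(r\theta)|\dd r\geq\delta_j^2\,u_j(\theta)^2 .
\end{equation}
So $u_j$ is bounded in $L^2(\partial B)$, and a subsequence converges weakly to some $u$. By \eqref{eq:tight}, $\mu_j$ converges to the measure $\mu=u\,\Hd|_{\partial B}$ when tested with continuous functions of growth at most $|x|^\beta$. In particular $u$ has zero mean and $\nl_\beta(\mu_j)\to\nl_\beta(\mu)$. Fatou's lemma in Fourier variables gives $\liminf\nl_{-\alpha}(\mu_j)\geq\nl_{-\alpha}(\mu)$.

We insert these facts and \eqref{eq:ray} in \eqref{eq:expansion}, written for $\gamma_c$. By \eqref{eq:Q} and Lemma~\ref{lem:stable},
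\[
\liminf_{j\to\infty}\delta_j^{-2}\bigl(\en_{\gamma_c}(\rho_j)-\en_{\gamma_c}(B)\bigr)\geq Q_{\gamma_c}(u)\geq0 .
\]
Adding $\gamma-\gamma_c$ times \eqref{eq:FL} contradicts \eqref{eq:contra}.
\end{proof}

\section{Global minimality for subquadratic attraction}\label{sec:sub}

Here we compare the potential of a minimizer with $\psi_\gamma$ by a maximum principle. The argument also applies to $\alpha\geq d-1$, with the same definition of $\psi_\gamma$.

\begin{proposition}\label{prop:sub}
Let $\alpha\geq d-2$, $\beta<2$, $\gamma>0$, and let $\rho$ minimize $\en_\gamma$ on $\adm$. If $\rho$ is a characteristic function, or if $\psi_\gamma$ is nondecreasing, then $\rho$ is the characteristic function of a ball.
\end{proposition}

\begin{proof}
Suppose that it is not. Let $K_\sigma(x)=|x|^\sigma$ and $\phi\defeq(K_{-\alpha}+\gamma K_\beta)*\rho$. This function is continuous and tends to $+\infty$ at infinity. By the Euler--Lagrange condition \cite[Lemma~4.2]{BuChTo} there is $\lambda$ such that $\rho=1$ a.e.\ on $\{\phi<\lambda\}$ and $\rho=0$ a.e.\ on $\{\phi>\lambda\}$. Let $\phi_*$ be the radially nondecreasing rearrangement of $\phi$, and set
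\[
D(t)\defeq\min_{|C|=t}\int_C\phi-\int_{B[t]}\psi_\gamma=\int_{B[t]}(\phi_*-\psi_\gamma).
\]

\medskip\noindent\textit{Step 1: choice of a level.}
We have $D(0)=0$ and $D(\omega_d)=\en_\gamma(\rho)-\en_\gamma(B)\leq0$. Riesz's rearrangement inequality for the attractive term gives $D(t)\geq-\int_{B[t]}V_{-\alpha}$, which is $o(t)$ as $t\to\infty$. So $D(t)/(1+t)$ attains its minimum $-c\leq0$ at some $t_0\in(0,\infty)$.

We claim that $t_0$, and a set $C$ attaining the minimum in $D(t_0)$, can be chosen so that
\begin{equation}\label{eq:nested}
\int_C\rho=\min\{t_0,\omega_d\}=\int_{C^*}\chi_B,\qquad C^*\defeq B[t_0].
\end{equation}
If $\rho=\chi_E$, we can take $C\subset E$ or $C\supset E$. In general, \eqref{eq:nested} is automatic unless $t_0$ lies strictly between $t_-=|\{\phi<\lambda\}|$ and $t_+=|\{\phi\leq\lambda\}|$. If $\psi_\gamma$ is nondecreasing, then $D(t)+c(1+t)$ is concave and nonnegative on $[t_-,t_+]$. If it vanishes at an interior point it vanishes identically, and we replace $t_0$ by $t_+$. This proves the claim.

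\medskip\noindent\textit{Step 2: comparison under the heat flow.}
Let $P_\tau=e^{\tau\Delta}$. By the layer cake formula $P_\tau\chi_{C^*}=\int\chi_{B[t]}\dd\nu(t)$, where $\nu\geq0$ has mass at most one and $\int t\dd\nu=t_0$. Hence $\int D\dd\nu\geq-c(1+t_0)=D(t_0)$, and Riesz's inequality yields
\[
\int\phi\,P_\tau\chi_C\geq\int\phi_*P_\tau\chi_{C^*}\geq\int\psi_\gamma P_\tau\chi_{C^*}+\int_C\phi-\int_{C^*}\psi_\gamma .
\]
In the notation $\langle k\rangle\defeq\int_Ck*\rho-\int_{C^*}k*\chi_B$, this says that
\begin{equation}\label{eq:heat}
a(\tau)\defeq\langle K_{-\alpha}-P_\tau K_{-\alpha}\rangle\leq\gamma\langle P_\tau K_\beta-K_\beta\rangle
=\gamma\beta(\beta+d-2)\int_0^\tau\langle P_tK_{\beta-2}\rangle\dd t .
\end{equation}
As $\beta<2$, the kernel $P_tK_{\beta-2}$ is strictly radially decreasing for every $t\geq0$. Since $\rho$ is not a ball, the strict Riesz inequality \cite[Theorem~3.9]{LiLo} and the bathtub principle give $\langle P_tK_{\beta-2}\rangle<0$. Thus
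\begin{equation}\label{eq:negative}
a(\tau)<0\quad\text{for all }\tau>0,\qquad\limsup_{\tau\to0}\frac{a(\tau)}\tau<0 .
\end{equation}

\medskip\noindent\textit{Step 3: conclusion.}
Let $s=\frac{d-\alpha}2\in(0,1]$. By Plancherel's theorem,
\[
a(\tau)=c_{d,\alpha}\int\frac{1-e^{-\tau|\xi|^2}}{|\xi|^{2s}}\,\Theta(\xi)\dd\xi,\qquad
\Theta\defeq\widehat\rho\;\overline{\widehat{\chi_C}}-\widehat{\chi_B}\,\overline{\widehat{\chi_{C^*}}}\in L^1(\R^d),
\]
and $\int\Theta=0$ by \eqref{eq:nested}. If $s=1$, dominated convergence gives $a(\tau)/\tau\to0$. If $s<1$, Fubini's theorem gives $\int_0^\infty a(\tau)\tau^{-1-s}\dd\tau=0$. Both contradict \eqref{eq:negative}.
\end{proof}

\section{Global minimality up to the Coulomb exponent}\label{sec:slices}

The goal of this section is the following result.

\begin{proposition}\label{prop:slices}
Under condition \textup{(i)} of Theorem~\ref{thm:main}, $B$ minimizes $\en_{\gamma_0}$ on $\adm$.
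\end{proposition}

Here and in Section~\ref{sec:web} we may assume that the competitor $\rho$ is the convolution of a Gaussian with a compactly supported element of $\adm$. Indeed, any competitor of finite energy is approximated in energy by such densities: truncate it, dilate it to restore the mass, and convolve.

\subsection{Hyperplane sections}\label{subsec:sections}
This subsection holds for all $d\geq2$. Let $n=d-1$, let $\mathrm de$ be the uniform probability measure on $\partial B$, and let $w(a)=\omega_n(1-a^2)_+^{n/2}$ be the one-dimensional marginal of $\chi_B$. For $e\in\partial B$ and $|a|<1$ define $q_e(a)$ by
\[
\int_{\{y\cdot e>q_e(a)\}}\rho=\int_a^1w .
\]
The function $q_e(a)$ is smooth in $(e,a)$ and increasing in $a$. It grows at most logarithmically as $|a|\to1$, uniformly in $e$. The restriction $\rho_{e,a}$ of $\rho$ to $\{y\cdot e=q_e(a)\}$ has mass $w(a)/q_e'(a)$. We set
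\[
q\defeq\int q_e\dd e,\qquad v(a)\defeq q(a)-a,\qquad H(a)\defeq\int_a^1vw,\qquad\eta\defeq\frac{(n+2)H}{(1-a^2)w}.
\]
Since $q_{-e}(a)=-q_e(-a)$, the function $v$ is odd, and $H$ and $\eta$ are even. For the ball itself $q_e(a)=a$.

We compare $H$ on $[0,1)$ with
\[
H_0(a)\defeq\int(e_1-a)_+\dd e,
\]
where $e_1$ is the first coordinate of $e$. This is the first-order effect on $H$ of opening a small hole at the center of $B$. Put $\Lambda\defeq\frac{d\omega_d}{n\omega_n}$. Then
\begin{equation}\label{eq:H0}
H_0''=\Lambda^{-1}(1-a^2)^{\frac n2-1},\qquad H_0'(0)=-\tfrac12,\qquad n(H_0-aH_0')=(1-a^2)H_0'' .
\end{equation}
Finally, let $I_e(a)=\int|y-\bar y|^2\rho_{e,a}$ be the moment of inertia of the section about its barycenter $\bar y$. For the ball it equals $I^0(a)=\frac n{n+2}(1-a^2)w(a)=n\int_a^1sw(s)\dd s$. We put $\iota_e\defeq I_e/I^0$.

\begin{lemma}\label{lem:dupin}
One has $\int\iota_e\dd e=1+\eta$, and $H/H_0$ is nondecreasing on $[0,1)$.
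\end{lemma}

\begin{proof}
Fix $a$. For $\xi\neq0$ let $\tau(\xi)=|\xi|q_{\xi/|\xi|}(a)$ and $h(\xi)=\int_{\{y\cdot\xi>\tau(\xi)\}}(y\cdot\xi)\rho$. The mass of $\{y\cdot\xi>\tau(\xi)\}$ is constant, and differentiating it gives $\nabla\tau(e)=\bar y$. Consequently
\[
\nabla h(\xi)=\int_{\{y\cdot\xi>\tau(\xi)\}}y\,\rho,\qquad\Delta h(e)=\int y\cdot(y-\bar y)\,\rho_{e,a}=I_e(a).
\]
This is the trace of Dupin's formula. As $h$ is homogeneous of degree one, $\Delta h=\Delta_{\partial B}h+nh$ on $\partial B$. Moreover $h(e)=\int_a^1q_ew$. Averaging over $e$ gives $\int I_e\dd e=n\int_a^1qw=I^0+nH$, which is the first claim.

Since $\rho\leq1$, the moment $I_e$ is at least that of the $n$-dimensional ball of the same mass. Thus
\[
\iota_e\geq(q_e')^{-\frac{n+2}n}\geq1-\tfrac{n+2}n(q_e'-1).
\]
Averaging gives $\eta+\frac{n+2}nv'\geq0$. Since $v=-H'/w$, this reads
\[
\Bigl(\frac{H'}w\Bigr)'\leq\frac{nH}{(1-a^2)w}.
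\]
By \eqref{eq:H0}, $H_0$ satisfies the same relation with equality. So $(H'H_0-HH_0')/w$ is nonincreasing. It tends to zero as $a\to1$, because $vH_0\to0$, $H\to0$ and $H_0'/w$ is bounded. Hence it is nonnegative.
\end{proof}

For $\sigma>-1$ there is $C_\sigma>0$ such that $|z|^\sigma=C_\sigma\int|z\cdot e|^\sigma\dd e$. Let $\Omega_\sigma\defeq C_\sigma|\cdot|^\sigma*w$, so that $V_\sigma(x)=\int\Omega_\sigma(x\cdot e)\dd e$. If $\sigma\geq1$ or $d\geq3$, then $\Omega_\sigma''$ is locally integrable, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
V_\sigma(1)-V_\sigma(0)=2\int_0^1\Omega_\sigma''H_0 .
\end{equation}
If $\sigma\in(-1,0)\cup[1,\infty)$, then $t^\sigma$ is convex on $(0,\infty)$. Since $q_e$ is increasing and transports $w$ to the marginal of $\rho$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\begin{split}
\nl_\sigma(\rho)&=C_\sigma\iiint|q_e(a)-q_e(b)|^\sigma w(a)w(b)\dd a\dd b\dd e\\
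&\geq C_\sigma\iint|q(a)-q(b)|^\sigma w(a)w(b)\dd a\dd b .
\end{split}
\end{equation}

\subsection{Linear lower bounds}
We now assume (i), so that $d\geq3$, and we put $\kappa\defeq d-2-\alpha\geq0$.

\begin{lemma}\label{lem:linear}
For $\sigma\in\{-\alpha,\beta\}$ there is $g_\sigma\in L^1(0,1)\cap C([0,1))$ such that
\begin{equation}\label{eq:linear}
\nl_\sigma(\rho)-\nl_\sigma(B)\geq4\int_0^1g_\sigma H,\qquad2\int_0^1g_\sigma H_0=V_\sigma(1)-V_\sigma(0).
\end{equation}
The function $(1-a^2)^{-\kappa}g_\beta$ is positive and nondecreasing. The function $(1-a^2)^{-\kappa}g_{-\alpha}$ is negative and nondecreasing on some interval $[0,a_0)$, and nonnegative on $[a_0,1)$.
\end{lemma}

\begin{proof}
\textit{Step 1: the cases $\sigma=\beta$ and $\sigma=-\alpha>-1$.}
We take $g_\sigma=\Omega_\sigma''$, so the identity in \eqref{eq:linear} is \eqref{eq:taylor}. By \eqref{eq:jensen} and convexity,
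\begin{align*}
\nl_\sigma(\rho)-\nl_\sigma(B)&\geq\sigma C_\sigma\iint|a-b|^{\sigma-2}(a-b)\bigl(v(a)-v(b)\bigr)w(a)w(b)\dd a\dd b\\
&=2\int_{-1}^1\Omega_\sigma'vw=4\int_0^1\Omega_\sigma''H .
\end{align*}
For $\sigma<0$ the double integral converges absolutely, being bounded by $C\int(q'+1)w<\infty$. The first equality is then obtained by regularizing $|s|^\sigma$ as $(s^2+\e^2)^{\sigma/2}$.

If $\beta\geq2$, then $g_\beta$ is a positive multiple of $|\cdot|^{\beta-2}*w$, which is positive and nondecreasing on $[0,1)$. It remains to consider $\sigma=\beta\in[1,2)$, where again $g_\beta>0$, and $\sigma=-\alpha$. We drop the index $\sigma$ from $\Omega$ and $g$. The homogeneity of $|s|^\sigma$ and the identity $((1-s^2)w)'=-(d+1)sw$ give
\[
(1-a^2)\Omega''+(2\sigma+d-1)a\,\Omega'=\sigma(\sigma+d)\Omega .
\]
Set $\ell\defeq(1-\sigma)(d-1+\sigma)$ and $\lambda_\sigma\defeq(2-\sigma)(d-2+\sigma)\geq0$. Differentiating, we get
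\begin{equation}\label{eq:ode}
(1-a^2)g'+(2\sigma+d-3)ag=-\ell\,\Omega' .
\end{equation}
For $\sigma=-\alpha$ the right-hand side is positive on $(0,1)$. Hence $g$ stays nonnegative once it is nonnegative, and this defines $a_0$.

By \eqref{eq:ode}, the function $Z\defeq(1-a^2)g'+\lambda_\sigma ag$ equals $\ell(ag-\Omega')$. Therefore $Z(0)=0$ and
\[
Z'=\ell ag'=\frac{\ell a}{1-a^2}\,(Z-\lambda_\sigma ag).
\]
We have $\ell g\leq0$ on $[0,1)$ if $\sigma=\beta$, and on $[0,a_0)$ if $\sigma=-\alpha$. On these intervals it follows that $Z\geq0$, which means that $(1-a^2)^{-\lambda_\sigma/2}g$ is nondecreasing. Condition (i) gives $\lambda_\beta\leq2\kappa\leq\lambda_{-\alpha}$, and the stated monotonicity follows.

\medskip\noindent\textit{Step 2: an inequality on sections, for $1\leq\alpha\leq d-2$.}
Let $\widetilde\nl$ be the energy with kernel $|x|^{1-\alpha}$ on $\R^n$. Let $\widetilde V$ and $J$ be the potential and the energy of the unit ball $\widetilde B\subset\R^n$, and put $h\defeq\widetilde V(0)-\widetilde V(1)\geq0$.

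Since $0\leq\alpha-1\leq n-2$, the function $-\Delta\widetilde V$ is a nonnegative multiple of $\chi_{\widetilde B}$ or of $|x|^{-1-\alpha}*\chi_{\widetilde B}$. It is thus radially nonincreasing, and so $\widetilde V$ is a convex function of $r^2$. It follows that $\widetilde V(r)-\widetilde V(0)+hr^2$ is nonpositive for $r\leq1$ and nonnegative for $r\geq1$.

Let $0\leq f\leq1$ on $\R^n$ have mass $t\omega_n$ and second moment $\iota\frac{n\omega_n}{n+2}$. Then
\[
\int\widetilde Vf\geq J+\omega_n\widetilde V(0)(t-1)-\tfrac{n\omega_n}{n+2}h(\iota-1).
\]
Also $\widetilde\nl(f-t\chi_{\widetilde B})\geq0$, that is, $\widetilde\nl(f)\geq2t\int\widetilde Vf-t^2J$. Together these give
\begin{equation}\label{eq:section}
t^{-1}\widetilde\nl(f)\geq J+A_1(t-1)-A_2(\iota-1),\qquad A_1\defeq2\omega_n\widetilde V(0)-J>0,\quad A_2\defeq\tfrac{2n\omega_n}{n+2}h .
\end{equation}

\medskip\noindent\textit{Step 3: integration over the sections.}
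Polar coordinates give the Blaschke--Petkantschin formula
\begin{equation}\label{eq:BP}
\int_{\R^d}\Phi=\Lambda\int\Bigl(\int_{e^\perp}|z|\Phi(z)\dd\mathcal H^n\Bigr)\dd e .
\end{equation}
Hence $\nl_{-\alpha}(\rho)=\Lambda\iint\widetilde\nl(\rho_{e,a})\,q_e'(a)\dd a\dd e$. We apply \eqref{eq:section} to $\rho_{e,a}$, centered at its barycenter and rescaled by $\sqrt{1-a^2}$. Then $\iota=\iota_e$ and $t-1=1/q_e'-1\geq1-q_e'$. With $N\defeq2n+1-\alpha=n+\kappa+2$, Lemma~\ref{lem:dupin} gives
\[
\nl_{-\alpha}(\rho)-\nl_{-\alpha}(B)\geq-2\Lambda\int_0^1(1-a^2)^{N/2}(A_1v'+A_2\eta)\dd a .
\]
Let $E(a)\defeq(1-a^2)^{\kappa/2}$. Two integrations by parts, and the definition of $\eta$, give
\[
\omega_n\int_0^1(1-a^2)^{N/2}v'=N\int_0^1(aE)'H,\qquad\omega_n\int_0^1(1-a^2)^{N/2}\eta=(n+2)\int_0^1EH .
\]
Moreover $NJ=2n\omega_n\widetilde V(1)$, by \eqref{eq:dilation} in $\R^n$. We obtain the inequality in \eqref{eq:linear} with
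\[
g_{-\alpha}\defeq-\Lambda\Bigl[(\kappa+2)\widetilde V(0)\,(aE)'+nh\bigl((aE)'+E\bigr)\Bigr].
\]

To check the identity, let $M\defeq\int_0^1(1-a^2)EH_0''$. By \eqref{eq:H0},
\begin{gather*}
n\int_0^1\bigl((aE)'+E\bigr)H_0=n\int_0^1E(H_0-aH_0')=M,\\
(\kappa+2)\int_0^1(aE)'H_0=\int_0^1\bigl((1-a^2)E\bigr)'H_0'=\tfrac12-M .
\end{gather*}
Thus $2\int_0^1g_{-\alpha}H_0=2\Lambda M\widetilde V(1)-\Lambda\widetilde V(0)$. On the other hand, \eqref{eq:BP} gives $V_{-\alpha}(0)=\Lambda\widetilde V(0)$ and
\[
V_{-\alpha}(1)=\Lambda\widetilde V(1)\int(1-e_1^2)^{1+\kappa/2}\dd e=2\Lambda M\widetilde V(1),
\]
as required.

Finally, put $x=a^2/(1-a^2)$, so that $(aE)'=(1-\kappa x)E$. Then $(1-a^2)^{-\kappa}g_{-\alpha}$ is a negative multiple of $(1+x)^{\kappa/2}(1-\vartheta\kappa x)$, for some $\vartheta\in[\frac12,1]$. This expression equals one at $x=0$ and is nonincreasing in $x$, which completes the proof.
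\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slices}]
Let $g=g_{-\alpha}+\gamma_0g_\beta$. By Lemma~\ref{lem:linear} and the definition of $\gamma_0$,
\[
\en_{\gamma_0}(\rho)-\en_{\gamma_0}(B)\geq4\int_0^1gH,\qquad\int_0^1gH_0=0 .
\]
If $g\equiv0$ we are done. Otherwise the same lemma provides $a_1\in(0,1)$ such that $g\leq0$ on $[0,a_1)$ and $g\geq0$ on $(a_1,1)$. Since $H/H_0$ is nondecreasing,
\[
\int_0^1gH=\int_0^1gH_0\Bigl(\frac H{H_0}-\frac{H(a_1)}{H_0(a_1)}\Bigr)\geq0.\qedhere
\]
\end{proof}

\section{Global minimality for strong attraction}\label{sec:web}

For $\alpha>d-2$ the convexity used in Step~2 of Lemma~\ref{lem:linear} fails. We replace that step by a different estimate of the repulsive term.

\begin{proposition}\label{prop:web}
For $\alpha\in(d-2,d-1)$ there is $\beta_0(d,\alpha)<\infty$ such that $B$ minimizes $\en_{\gamma_0}$ on $\adm$ whenever $\beta\geq\beta_0$.
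\end{proposition}

For $p\in C(\partial B)$ with zero mean, let
\[
\zeta_p(y)\defeq\max_{e\in\partial B}\bigl(y\cdot e-p(e)\bigr)\geq0 .
\]
This function is convex and $|\nabla\zeta_p|=1$ a.e. The convex set $\{\zeta_p\leq t\}$ has support function at most $t+p$, hence mean width at most $2t$. By the Aleksandrov--Fenchel inequalities \cite{Sch}, its perimeter is at most $d\omega_dt^{d-1}$. The coarea formula then gives
\begin{equation}\label{eq:coarea}
|\{y:\zeta_p(y)\in I\}|\leq|\{y:|y|\in I\}|\qquad\text{for every interval }I .
\end{equation}
For $a\in[0,1)$ we define
\[
A_p(a)\defeq\int(\zeta_p-a)_+\,\rho-\int_B(|x|-a)_+,\qquad X(a)\defeq\inf_p\frac{A_p(a)}{1-a}.
\]
By \eqref{eq:coarea}, the distribution of $\zeta_p$ under $\rho$ is the distribution of $|x|$ under a radial element of $\adm$. Hence $A_p$ is nonnegative and concave on $[0,1]$, with Lipschitz constant at most $\omega_d$. It follows that $X$ is nonnegative and nondecreasing. We estimate both parts of the energy in terms of these functions.

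\begin{lemma}\label{lem:repulsion}
Let $\alpha\in(d-2,d-1)$, and let $a\mapsto p_a$ be piecewise constant. Then
\[
\nl_{-\alpha}(B)-\nl_{-\alpha}(\rho)\leq2\int_0^1|V_{-\alpha}''(a)|\,A_{p_a}(a)\dd a .
\]
\end{lemma}

\begin{proof}
Let $Y_\tau$ be the fundamental solution of $-\Delta+\tau$. Since $s=\frac{d-\alpha}2<1$, the Fourier transform shows that $|x|^{-\alpha}=c\int_0^\infty Y_\tau(x)\tau^{-s}\dd\tau$ with $c>0$.

Fix $\tau$ and let $u=Y_\tau*\chi_B$, which is radial, decreasing and of class $C^1$. In $B$ it has the form $\tau^{-1}-c_\tau\int\cosh(\sqrt\tau\,x\cdot e)\dd e$ with $c_\tau>0$, so $u''<0$ on $[0,1)$. For $r>1$ we have $u''=\tau u-(d-1)u'/r>0$. Thus for each $a\in(0,1)$ there is a unique $a^*>1$ with $u'(a^*)=u'(a)$, and the intervals $(a,a^*)$ are nested. With $\theta_a(r)\defeq(a^*-\max\{r,a\})_+$ we have
\[
|u'|=\int_0^1|u''(a)|\chi_{(a,a^*)}\dd a,\qquad u=\int_0^1|u''(a)|\,\theta_a\dd a .
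\]
Consider the test function $\phi\defeq\int_0^1|u''(a)|\,\theta_a(\zeta_{p_a})\dd a$. It satisfies
\[
\int|\nabla\phi|^2\leq\iint|u''(a)u''(b)|\,\bigl|\{a<\zeta_{p_a}<a^*\}\cap\{b<\zeta_{p_b}<b^*\}\bigr|\dd a\dd b\leq\int|\nabla u|^2 .
\]
Indeed, by \eqref{eq:coarea} the intersection is no larger than the smaller of the two corresponding annuli, and these annuli are nested. The same reasoning for sublevel sets gives $\int\phi^2\leq\int u^2$. Therefore
\[
\int\rho\,Y_\tau*\rho\geq2\int\phi\rho-\int\bigl(|\nabla\phi|^2+\tau\phi^2\bigr)\geq2\int\phi\rho-\int_Bu .
\]
Now $\theta_a(r)\geq a^*-a-(r-a)_+$, with equality for $r\leq1$. Hence
\[
\int_Bu-\int\rho\,Y_\tau*\rho\leq2\int_0^1|u''(a)|\,A_{p_a}(a)\dd a .
\]
We conclude by integrating against $c\,\tau^{-s}\dd\tau$.
\end{proof}

\begin{lemma}\label{lem:attraction}
If $\beta\geq4$, then $\displaystyle\nl_\beta(\rho)-\nl_\beta(B)\geq4\int_0^1\Omega_\beta''H_0X$.
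\end{lemma}

\begin{proof}
In the notation of Section~\ref{subsec:sections}, let
\[
G(b)\defeq\int_{-1}^1\bigl[(q(a)-b)_+-(a-b)_+\bigr]w(a)\dd a .
\]
This function is even, decays rapidly, and is nonnegative for $|b|\geq1$. It satisfies $G''=q_\#w-w$. We claim that
\begin{equation}\label{eq:claim}
G(b)\geq H_0(b)X(b)\qquad\text{for }b\in(0,1).
\end{equation}
Granted this, $G\geq0$ everywhere. Expanding the right-hand side of \eqref{eq:jensen} gives
\[
\nl_\beta(\rho)-\nl_\beta(B)\geq2\int_\R\Omega_\beta''G+C_\beta\,\beta(\beta-1)(\beta-2)(\beta-3)\iint|b-b'|^{\beta-4}G(b)G(b')\dd b\dd b',
\]
and the lemma follows. We prove \eqref{eq:claim} for fixed $b$ in three steps.

\medskip\noindent\textit{Step 1: duality.}
Let $\Pi$ be the convex and narrowly compact set of nonnegative measures on $\R^d\times\partial B$ whose first marginal is at most $\rho$. Then
\[
T\defeq\inf_p\int(\zeta_p-b)_+\rho=\inf_p\max_{\pi\in\Pi}\int\bigl(y\cdot\theta-p(\theta)-b\bigr)\dd\pi(y,\theta).
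\]
By the minimax theorem there is $\pi\in\Pi$, with rotation invariant second marginal, such that $\int(y\cdot\theta-b)\dd\pi=T$. Pair the remaining mass of $\rho$ with $\theta=0$. Then replace $\theta$ by $\xi=\theta+\e z$, where $z$ is independent and uniform in $B$. We obtain a coupling of $\rho$ with a compactly supported radial density $\nu$, for which the integral of $y\cdot\xi-b|\xi|$ is at least $T-\e\omega_d$.

\medskip\noindent\textit{Step 2: a radial competitor.}
Let $\nabla\varphi$, with $\varphi$ convex, be the Brenier map from $\nu$ to $\rho$ \cite{Bre}. It maximizes the integral of $y\cdot\xi$ among all couplings. Let $\bar\varphi$ be the average of $\varphi$ over rotations, and let $\bar\rho\defeq(\nabla\bar\varphi)_\#\nu$, as for the barycenters of \cite{AgCa}.

By the Monge--Amp\`ere equation \cite[Section~4]{McC} and $\rho\leq1$, we have $\det D^2\varphi\geq\nu$ a.e. The concavity of $\det^{1/d}$ gives $\det D^2\bar\varphi\geq\nu$ a.e., and hence $\bar\rho\in\adm$. Moreover, since $\nu$ is radial and $|\xi|\leq1+\e$ on its support,
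\begin{equation}\label{eq:T}
T-\e\omega_d\leq\int(\nabla\varphi\cdot\xi-b|\xi|)\,\nu=\int(\nabla\bar\varphi\cdot\xi-b|\xi|)\,\nu\leq(1+\e)\int(|y|-b)_+\bar\rho .
\end{equation}

\medskip\noindent\textit{Step 3: comparison of marginals.}
Let $S_e=\{\nabla\bar\varphi\cdot e>b\}$. Its $\nu$-measure does not depend on $e$, and we write it as $\int_a^1w$. The image of $\nu\chi_{S_e}$ under $\nabla\varphi$ is at most $\rho$, so
\[
\int_{S_e}(\nabla\varphi\cdot e-b)\,\nu\leq\int_a^1(q_e-b)w .
\]
Averaging over rotations gives $\int(y_1-b)_+\bar\rho\leq\int(q-b)_+w$. As $\bar\rho$ is radial, this means that
\[
G(b)\geq\int U(|y|)(\bar\rho-\chi_B)\dd y,\qquad U(r)\defeq\int(re_1-b)_+\dd e .
\]
The function $U$ is convex, vanishes on $[0,b]$, and $U(1)=H_0(b)$. So $U(r)-H_0(b)\frac{(r-b)_+}{1-b}$ is nonpositive for $r\leq1$ and nonnegative for $r\geq1$. Therefore
\[
G(b)\geq\frac{H_0(b)}{1-b}\int(|y|-b)_+(\bar\rho-\chi_B)\dd y .
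\]
Inserting \eqref{eq:T} and letting $\e\to0$ proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:web}]
Let $k\defeq|V_{-\alpha}''|$ on $[0,1)$. By \eqref{eq:hyper} we have $k\geq\alpha\omega_d$, and $\int_0^1k=|V_{-\alpha}'(1)|<\infty$. Let $\bar a<1$ be the barycenter of $k$ on $(\frac12,1)$.

We apply Lemma~\ref{lem:repulsion} with the following choice. On a fine partition of $(0,\frac12)$ we take $p_a$ almost optimal for $X(a)$, which is possible by the uniform Lipschitz bound on $A_p$. On $(\frac12,1)$ we take a single $p$, almost optimal for $X(\bar a)$, and we use Jensen's inequality for the concave function $A_p$. In the limit we get
\[
\nl_{-\alpha}(B)-\nl_{-\alpha}(\rho)\leq2\int X\dd\mu,\qquad
\mu\defeq(1-a)k\,\chi_{(0,1/2)}\dd a+(1-\bar a)\Bigl(\int_{1/2}^1k\Bigr)\delta_{\bar a}.
\]
The measure $\mu$ depends only on $d$ and $\alpha$. Its mass is $\int_0^1(1-a)k=V_{-\alpha}(0)-V_{-\alpha}(1)$. By \eqref{eq:taylor}, the measure $\mu_\beta\defeq2\gamma_0\Omega_\beta''H_0\dd a$ on $(0,1)$ has the same mass. For $\beta\geq4$, Lemma~\ref{lem:attraction} now gives
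\begin{equation}\label{eq:dominance}
\en_{\gamma_0}(\rho)-\en_{\gamma_0}(B)\geq2\int X\dd\mu_\beta-2\int X\dd\mu .
\end{equation}

The density of $\mu_\beta$ is proportional to $H_0(a)\int|a-s|^{\beta-2}w(s)\dd s$. This function is at most $\omega_d(1+\bar a)^{\beta-2}$ on $[0,\bar a]$. For fixed $R\in(1+\bar a,2)$, its integral over $(0,1)$ is at least $c_RR^{\beta-2}$. So the density of $\mu_\beta$ tends to zero uniformly on $[0,\bar a]$ as $\beta\to\infty$.

Since $\mu([0,a])\geq ca$ and $\mu$ is supported in $[0,\bar a]$, there is $\beta_0(d,\alpha)$ such that $\mu_\beta([0,a])\leq\mu([0,a])$ for all $a\in[0,1]$ and $\beta\geq\beta_0$. As $X$ is nondecreasing, the right-hand side of \eqref{eq:dominance} is then nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\gamma<\gamma_c$, then \eqref{eq:EL} fails. By \cite[Proposition~5.1]{BoCrTo} there are then sets of volume $\omega_d$, arbitrarily close to $B$ in $L^1$, with smaller energy. If $\gamma>\gamma_c$, Proposition~\ref{prop:local} gives \eqref{eq:local} after rescaling.

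Next we show that $B$ minimizes $\en_{\gamma_c}$ under each of the conditions (i)--(iii). In cases (i) and (iii), $B$ minimizes $\en_{\gamma_0}$ by Propositions~\ref{prop:slices} and~\ref{prop:web}. The previous paragraph forces $\gamma_0\geq\gamma_c$, so $\gamma_c=\gamma_0=\max\{\gamma_0,\gamma_1\}$.

In case (ii) the formula for $\gamma_c$ is Lemma~\ref{lem:shape}. If $\beta<2$, that lemma allows us to apply Proposition~\ref{prop:sub} to a minimizer of $\en_{\gamma_c}$. If $2\leq\beta\leq4$, we translate $\rho$ so that its barycenter is the origin. Lopes \cite{Lop} proved that $\nl_\beta(f)\geq0$ whenever $\int f=0$ and $\int xf=0$, so the conclusion follows from \eqref{eq:expansion}.

Finally, for $\gamma\geq\gamma_c$ we write $\en_\gamma=\en_{\gamma_c}+(\gamma-\gamma_c)\nl_\beta$. By \eqref{eq:FL},
\[
\en_\gamma(\rho)-\en_\gamma(B)\geq c\,(\gamma-\gamma_c)\Delta(\rho)^2\qquad\text{for all }\rho\in\adm,
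\]
which is \eqref{eq:global} after rescaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
A solution of \eqref{eq:min} also solves \eqref{eq:relaxed}, so it is a ball by Proposition~\ref{prop:sub}. For $\alpha\geq d-1$ balls are never minimizers \cite{FrLi}. For $\alpha<d-1$ they are minimizers exactly when $m\geq m_c$, by Theorem~\ref{thm:main}. Since $\beta<2$, Lemma~\ref{lem:shape} gives $\gamma_c=\gamma_1=\gamma_*$.
\end{proof}

\end{document}
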